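\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[Criteria for the Mackey property]{Criteria for the Mackey property of abelian groups in terms of null sequences of characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Following Chasco, Mart\'\i n-Peinador and Tarieladze, the Mackey topology of an abelian group $G$ is the finest locally quasi-convex group topology having the same continuous characters as $G$, provided that there is one. We prove that if it exists, then either all pointwise null sequences of continuous characters are equicontinuous for it, or all of them have bounded order. This solves the Mackey problem for countable groups: such a group has a Mackey topology if and only if it has finite exponent or all its characters are continuous. In particular, $\Z$ carries no non-discrete Mackey topology. We also describe all separable metrizable Mackey groups, and we show that the product of two Mackey groups need not be Mackey, even when both are countable and metrizable. In fact, $G\times D$ is Mackey for all discrete $D$ precisely when $G$ is $g$-barrelled. Our tool is a perturbation of characters that resembles the technique of Dikranjan and Shakhmatov for perturbing an independent set by prescribed data without destroying its independence.
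\end{abstract}

\maketitle

{\em Every group in this paper is abelian, and every topological group is Hausdorff.}

We write $\N=\{0,1,\dots\}$ and $\T=\R/\Z$, and $\|t\|$ is the distance from $t\in\T$ to $0$. A {\em character\/} of a group $G$ is a homomorphism $G\to\T$. All characters form a compact group $G^*$ under pointwise convergence. When $G$ is a topological group, $G^\wedge$ is the subgroup of continuous characters. {\em It always carries the topology of pointwise convergence.} A {\em null sequence\/} is a sequence converging to $0$.

For $M\subseteq G^*$ and $x\in G$ put
$$
\|x\|_M=\sup\{\|\chi(x)\|:\chi\in M\},\qquad M^\perp=\{x\in G:\|x\|_M=0\}.
$$
The characters vanishing on $M^\perp$ form the closed subgroup $M^{\perp\perp}$ of $G^*$ generated by $M$. A topological group $G$ is called:
\begin{itemize}
\item {\em locally quasi-convex\/} if its topology is generated by the seminorms $\|\cdot\|_M$, where $M\subseteq G^\wedge$ is equicontinuous;
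\item {\em $g$-barrelled\/} if every compact subset of $G^\wedge$ is equicontinuous;
\item {\em sequentially barrelled\/} if every null sequence in $G^\wedge$ is equicontinuous.
\end{itemize}
The first condition is equivalent to having a base of quasi-convex neighbourhoods of $0$. It holds for locally compact groups, precompact groups and locally convex spaces. The continuous characters of a real topological vector space are its continuous linear functionals taken modulo $\Z$; see \cite{Ban} for these facts.

\section{Introduction}

Let $G$ be a locally quasi-convex group. A locally quasi-convex group topology $\tau$ on $G$ is {\em compatible\/} if $(G,\tau)^\wedge=G^\wedge$. The finest compatible topology, if there is one, is the {\em Mackey topology\/} of $G$, and $G$ is a {\em Mackey group\/} if this is its own topology. These notions were introduced by Chasco, Mart\'\i n-Peinador and Tarieladze, who found the basic sufficient condition.

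\begin{theorem}\label{CMT}\cite{CMT}
Every $g$-barrelled locally quasi-convex group is a Mackey group.
\end{theorem}

This applies to locally compact groups, which are $g$-barrelled by Glicksberg's theorem \cite{Gl}. The Mackey--Arens theorem suggests that a Mackey topology might always exist. Au\ss enhofer and Gabriyelyan showed independently that it does not.

\begin{theorem}\label{AG}\cite{A,G2}
The free abelian topological group of a non-trivial convergent sequence has no Mackey topology.
\end{theorem}

The {\em Mackey problem\/} asks which groups have a Mackey topology and which are Mackey groups. The memoir \cite{AD2} is devoted to it. We are concerned with the following three questions, which to the best of our knowledge have remained open.

\begin{question}\label{q:countable}
Which countable locally quasi-convex groups have a Mackey topology? Is there a non-discrete Mackey topology on $\Z$?
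\end{question}

\begin{question}\label{q:metric}
Which separable metrizable locally quasi-convex groups are Mackey groups?
\end{question}

\begin{question}\label{q:product}
Is the product of two Mackey groups a Mackey group?
\end{question}

\begin{remark}\label{earlier}
Groups of finite exponent always have a Mackey topology \cite{AD1}, and the metrizable ones are Mackey groups \cite{ABDM}. On the other hand, every group of infinite exponent admits some metrizable locally quasi-convex topology that is not Mackey \cite{ABDM}. The Mackey property is known to fail for non-discrete linear topologies on $\Z$ \cite{AB}, for the rationals \cite{B}, for many connected precompact groups \cite{DMT} and for certain normed spaces \cite{G3}. Gabriyelyan \cite{G4} gave general criteria, including one for products, through a description of all compatible topologies.
\end{remark}

We answer all three questions. The method resembles a construction that Dikranjan and Shakhmatov devised for another purpose \cite[Lemmas 7.3 and 7.4]{DS}. To build a $G_\delta$-dense subgroup without uncountable compact subsets, they give each countable pattern to be realized its own marker, taken from a suitable independent set. The pattern occupies its own coordinates and the marker fills all the others. The marked elements realize arbitrary data, yet they stay independent and create no uncountable compact sets.

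For us the data are the points of a compact set of characters, and the markers are characters that are independent in the sense of Kronecker's theorem. The conclusion becomes that uniform convergence on the marked set creates no new continuous characters. A Mackey topology must then make both the marked set and the set of markers equicontinuous, and hence also the original set. The use of dense subgroups of the group $c_0(\T)$ of null sequences in $\T$ to produce compatible topologies goes back to \cite{DMT,G1}, and the proofs of Theorem \ref{AG} already play several compatible topologies against each other. What we add is that markers can be attached to an {\em arbitrary\/} null sequence.

The paper is arranged as follows. Section \ref{sec:necessary} states a dichotomy that every Mackey topology satisfies, and Section \ref{sec:properties} gathers preliminary facts. The answers to Questions \ref{q:countable}--\ref{q:product} are in Section \ref{sec:main}. Section \ref{sec:machinery} describes the perturbation technique and derives the dichotomy from it. Sections \ref{sec:proofs1} and \ref{sec:proofs2} contain the remaining proofs. Section \ref{sec:examples} tests the hypotheses on examples, and Section \ref{sec:questions} records what is left open.

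\section{A necessary condition for the existence of the Mackey topology}
\label{sec:necessary}

\begin{definition}
A null sequence $(\chi_n)$ in $G^\wedge$ has {\em bounded order\/} if there is an integer $m\ge1$ such that $m\chi_n=0$ for all but finitely many $n$. We call $G$ {\em tame\/} if every null sequence in $G^\wedge$ has bounded order.
\end{definition}

Groups of finite exponent are tame. The discrete group $\Z$ and non-zero locally convex spaces are not: divide a non-zero real-valued homomorphism that is continuous by a suitable sequence of integers tending to infinity. Passing to a subsequence, we see that
\begin{itemize}
\item[($\alpha$)] $G$ is not tame if and only if $G^\wedge$ contains a null sequence $(\xi_k)$ with $k!\,\xi_k\ne0$ for all $k$.
\end{itemize}

\begin{theorem}\label{dichotomy}
Let $G$ be a locally quasi-convex group that has a Mackey topology $\mu$. Then $G$ is tame or $(G,\mu)$ is sequentially barrelled.
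\end{theorem}

The proof is given in Section \ref{sec:machinery}. For locally quasi-convex groups we thus have the following picture.
$$
\mbox{$g$-barrelled}\ \xrightarrow{\ (\ref{CMT})\ }\ \mbox{Mackey}\ \xrightarrow{\ (\ref{dichotomy})\ }\ \mbox{sequentially barrelled or tame}
$$
\begin{center}
Diagram 1.
\end{center}

\smallskip
The first arrow cannot be reversed; see Examples \ref{ex:tame} and \ref{ex:P}. Neither can the second, since an infinite group of exponent $2$ with its Bohr topology is tame and has the same characters as the discrete group. For separable metrizable groups the second arrow does become an equivalence; see Lemma \ref{seq:to:g} and Theorem \ref{metric}.

\section{Properties of admissible sets and null sequences}
\label{sec:properties}

Throughout this section $G$ is a locally quasi-convex group. The following facts are standard.

\begin{fact}\label{standard}
\begin{itemize}
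\item[(i)] For every neighbourhood $U$ of $0$ in a topological group, the characters $\chi$ with $\|\chi(x)\|\le1/4$ for all $x\in U$ form an equicontinuous set. In particular, they are continuous. The same holds when the topology is not Hausdorff.
\item[(ii)] The closure in $G^*$ of an equicontinuous set is equicontinuous, so it is a compact subset of $G^\wedge$.
\item[(iii)] If $G$ is separable, then all compact subsets of $G^\wedge$ are metrizable.
\item[(iv)] Equicontinuous sets of characters of a precompact group are finite.
\end{itemize}
\end{fact}

\begin{definition}
For $M\subseteq G^\wedge$, let $\tau_M$ be the locally quasi-convex topology on $G$ generated by the seminorms $\|\cdot\|_{M\cup F}$, where $F\subseteq G^\wedge$ is finite. We call $M$ {\em admissible\/} if $\tau_M$ is compatible.
\end{definition}

Since the Mackey topology is finer than every compatible topology,
\begin{itemize}
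\item[($\beta$)] admissible sets are equicontinuous for the Mackey topology, if it exists.
\end{itemize}
The finite sets $F$ can be ignored when checking admissibility.

\begin{lemma}\label{finite}
Let $M\subseteq G^\wedge$. If every $\|\cdot\|_M$-continuous character belongs to $G^\wedge$, then $M$ is admissible.
\end{lemma}

\begin{proof}
All members of $G^\wedge$ are $\tau_M$-continuous. Conversely, let $\varphi$ be a $\tau_M$-continuous character. By Fact \ref{standard}(i), $\varphi$ is $\|\cdot\|_{M\cup F}$-continuous for some finite $F\subseteq G^\wedge$. Give $P=G/M^\perp$ the metric induced by $\|\cdot\|_M$, and let $L$ be the closure of the natural image of $G$ in $P\times\T^F$. Then $\varphi$ induces a continuous character $\tilde\varphi$ of $L$.

The restriction of $\tilde\varphi$ to the compact group $L_0=L\cap(\{0\}\times\T^F)$ extends to a continuous character $\xi$ of $\T^F$, which we view as a character of $P\times\T^F$. The projection $L\to P$ is surjective and has kernel $L_0$. It is closed because $\T^F$ is compact, so it is a quotient map. Hence $\tilde\varphi-\xi$ factors through a continuous character of $P$. Therefore $\varphi$ is the sum of a $\|\cdot\|_M$-continuous character and an integer combination of members of $F$, and so $\varphi\in G^\wedge$.
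\end{proof}

The next lemma rests on the known description of the characters of $C(Z,\T)$; see \cite{P}. We include the argument.

\begin{lemma}\label{zero:dim}
Let $Z$ be a compact zero-dimensional space and $\theta:Z\to G^\wedge$ a continuous map. Suppose that the functions $z\mapsto\theta(z)(x)$, for $x\in G$, are uniformly dense in $C(Z,\T)$. Then $M=\theta(Z)$ is admissible.
\end{lemma}

\begin{proof}
By density, a $\|\cdot\|_M$-continuous character $\varphi$ of $G$ induces a continuous character $\tilde\varphi$ of $C(Z,\T)$. The natural map $q:C(Z,\R)\to C(Z,\T)$ is continuous, and it is surjective because $Z$ is zero-dimensional. There is a bounded linear functional $\Lambda$ on $C(Z,\R)$ with $\tilde\varphi(q(f))=\Lambda(f)+\Z$. For clopen $U\subseteq Z$, the number $\nu(U)=\Lambda(1_U)$ is an integer.

Take pairwise disjoint clopen sets $U_1,\dots,U_r$ with $\nu(U_i)\neq0$ and with $r$ as large as possible; note that $r\le\|\Lambda\|$. Then $\nu$ vanishes on clopen sets that miss all $U_i$. Moreover, no $U_i$ contains two disjoint clopen sets on which $\nu$ is non-zero. So the clopen sets $W\subseteq U_i$ with $\nu(W)\ne0$ form an ultrafilter of clopen subsets of $U_i$, which converges to some $z_i$. It follows that $\Lambda(f)=\sum_i\nu(U_i)f(z_i)$ for locally constant $f$, and hence for all $f$. Thus $\varphi=\sum_i\nu(U_i)\theta(z_i)\in G^\wedge$, and Lemma \ref{finite} applies.
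\end{proof}

The following is a form of the argument behind the Au\ss enhofer--Chasco theorem that dense subgroups of metrizable groups determine them; see \cite{Ch}.

\begin{lemma}\label{qc}
Every metrizable subgroup $C$ of $G^\wedge$ contains a null sequence whose range $S$ satisfies $C^\perp=\{x\in G:\|x\|_S\le1/4\}$. Consequently, if $G$ is sequentially barrelled, then $C^\perp$ is open in $G$.
\end{lemma}

\begin{proof}
The closure $X$ of $C$ in $G^*$ is a compact metrizable group whose Pontryagin dual is $G/C^\perp$. Let $X=V_0\supseteq V_1\supseteq\dots$ be a base of open neighbourhoods of $0$ in $X$, and put
$$
F_n=\{x\in G/C^\perp:\|x\|_{V_n}\le1/4\}.
$$
These sets increase, they cover $G/C^\perp$, and $F_0=\{0\}$. They are finite by Fact \ref{standard}(i),(iv). For $x\in F_{n+1}\setminus F_n$, use the density of $C$ to choose $\chi_x\in V_n\cap C$ with $\|\chi_x(x)\|>1/4$. Only finitely many $\chi_x$ lie outside any given $V_n$. So these characters, together with $0$, form the required set $S$.
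\end{proof}

\begin{lemma}\label{seq:to:g}
If $G$ is separable, metrizable and sequentially barrelled, then $G$ is $g$-barrelled.
\end{lemma}

\begin{proof}
Suppose that a compact set $K\subseteq G^\wedge$ is not equicontinuous. Then there are $\eps>0$, a null sequence $(x_n)$ in $G$ and $\chi_n\in K$ with $\|\chi_n(x_n)\|\ge\eps$ for all $n$. By Fact \ref{standard}(iii), we may assume that $\chi_n\to\chi\in K$. Since $\chi(x_n)\to0$, the null sequence $(\chi_n-\chi)$ is not equicontinuous, a contradiction.
\end{proof}

\section{The Mackey property via conditions on null sequences}
\label{sec:main}

We begin with the answer to Question \ref{q:countable}.

\begin{theorem}\label{countable}
A countable locally quasi-convex group $G$ has a Mackey topology if and only if $G$ has finite exponent or every character of $G$ is continuous.
\end{theorem}

The ``if'' part is known; see Remark \ref{earlier}. The ``only if'' part contains Theorem \ref{AG}. If all characters are continuous, then the discrete topology is compatible, so we get:

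\begin{corollary}
Every countable Mackey group of infinite exponent is discrete. In particular, $\Z$ carries no non-discrete Mackey topology.
\end{corollary}

The next theorem answers Question \ref{q:metric}.

\begin{theorem}\label{metric}
A separable metrizable locally quasi-convex group is a Mackey group if and only if it is $g$-barrelled or tame.
\end{theorem}

A precompact $g$-barrelled group is tame by Fact \ref{standard}(iv). This gives a description of the metrizable precompact Mackey groups.

\begin{corollary}
A metrizable precompact group is a Mackey group if and only if it is tame. In particular, a dense subgroup $G$ of $\T$ is a Mackey group if and only if there is no sequence $(u_n)$ of non-zero integers such that $u_nx\to0$ for all $x\in G$.
\end{corollary}

Since $(G_1\times G_2)^\wedge=G_1^\wedge\times G_2^\wedge$, a product of two groups is $g$-barrelled exactly when both factors are, and the same holds for tameness. Hence Theorem \ref{metric} also yields:

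\begin{corollary}\label{products}
The product of two separable metrizable locally quasi-convex groups is a Mackey group if and only if both are $g$-barrelled or both are tame.
\end{corollary}

Let $B$ be the subgroup of $(\Z/2\Z)^\N$ consisting of the elements with finite support. It is tame, so it is a Mackey group. The sum of all coordinates is a discontinuous character of $B$. Applying Theorem \ref{countable} to $\Z\times B$, we obtain a negative answer to Question \ref{q:product}.

\begin{corollary}
The discrete group $\Z$ and the group $B$ are countable metrizable Mackey groups, but $\Z\times B$ is not a Mackey group. In fact, it has no Mackey topology.
\end{corollary}

The choice of $B$ is immaterial: every Mackey group that is not $g$-barrelled leads to a counterexample.

\begin{theorem}\label{discrete}
For a locally quasi-convex group $G$, the following are equivalent:
\begin{itemize}
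\item[(i)] $G$ is $g$-barrelled;
\item[(ii)] $G\times D$ is a Mackey group for every discrete group $D$.
\end{itemize}
If $G$ is separable, they are also equivalent to each of the following:
\begin{itemize}
\item[(iii)] $G\times\Z$ is a Mackey group;
\item[(iv)] $G\times\R$ is a Mackey group.
\end{itemize}
\end{theorem}

Theorems \ref{countable}, \ref{metric} and \ref{discrete} are proved in Section \ref{sec:proofs2}. Our last corollary shows that the normed examples of \cite{G3} reflect a general rule.

\begin{corollary}\label{lcs}
Let $E$ be a real locally convex space.
\begin{itemize}
\item[(i)] If $E$ is metrizable, then $E$ is a Mackey group if and only if $E$ is barrelled.
\item[(ii)] If $E$ is separable, then $E$ is a Mackey group if and only if $E$ is $g$-barrelled.
\end{itemize}
\end{corollary}

\begin{proof}
We may assume that $E\neq\{0\}$.

(i) Let $E$ be barrelled, and let $K$ be a set of continuous functionals that defines a compact subset of $E^\wedge$. For $x\in E$, the characters $s\mapsto sf(x)+\Z$, with $f\in K$, form a compact subset of $\R^\wedge$. As $\R$ is $g$-barrelled, $\{f(x):f\in K\}$ is bounded. Hence $K$ is equicontinuous. So $E$ is $g$-barrelled, and Theorem \ref{CMT} applies.

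Now suppose that $E$ is not barrelled. Then some pointwise bounded set of continuous functionals is unbounded on every neighbourhood of $0$. Choose $f_n$ in this set and $x_n\to0$ with $f_n(x_n)\ge n+1$. The functionals $f_n/(2f_n(x_n))$ tend to $0$ pointwise and take the value $1/2$ at $x_n$. Thus $E$ is not sequentially barrelled. It is not tame either, so it is not a Mackey group by Theorem \ref{dichotomy}.

(ii) Write $E\cong E_1\times\R$, where $E_1$ is a closed hyperplane. Then $E_1$ is separable. If $E$ is a Mackey group, then $E_1$ is $g$-barrelled by Theorem \ref{discrete}, and so is $E$. The converse is Theorem \ref{CMT}.
\end{proof}

\section{Perturbations of Kronecker sequences}
\label{sec:machinery}

In this section and the next, $G$ is a locally quasi-convex group. Our markers may have finite order, so we need an asymptotic version of the classical notion of a Kronecker set \cite[Chapter 5]{R}.

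\begin{definition}\label{def:Kronecker}
Let $I\subseteq\N$ be infinite. A null sequence $(\chi_n)_{n\in I}$ in $G^\wedge$ is a {\em Kronecker sequence\/} if for every $\eta>0$ there is $N\in\N$ with the following property. Whenever $(t_n)_{n\in I}$ is a null sequence in $\T$ with $t_n=0$ for $n<N$, there is $x\in G$ such that
$$
\|\chi_n(x)-t_n\|\le\eta\quad\mbox{for all }n\in I.
$$
\end{definition}

If some $N$ has this property, then so does every larger one.

\begin{theorem}\label{admissible}
The range of a Kronecker sequence is admissible.
\end{theorem}

The next theorem is our counterpart of \cite[Lemmas 7.3 and 7.4]{DS}. There, the data and the markers sit on different coordinates. Here they are characters of the same group and may interfere with each other, which is why the index set is split in two.

\begin{theorem}\label{perturbation}
Suppose that $G$ is not tame, and let $(\delta_n)_{n\in\N}$ be any null sequence in $G^\wedge$. Then there are a null sequence $(\theta_n)_{n\in\N}$ in $G^\wedge$ and a partition of $\N$ into infinite sets $I_0$ and $I_1$ such that, for $i=0,1$, both $(\theta_n)_{n\in I_i}$ and $(\theta_n+\delta_n)_{n\in I_i}$ are Kronecker sequences.
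\end{theorem}

Both theorems are proved in Section \ref{sec:proofs1}.

\begin{corollary}\label{four}
If $G$ is not tame, then every null sequence in $G^\wedge$ is equicontinuous for the supremum of four compatible topologies.
\end{corollary}

\begin{proof}
Let $\Delta$ be the range of the null sequence $(\delta_n)$. Let $M_1,\dots,M_4$ be the ranges of the four Kronecker sequences given by Theorem \ref{perturbation}. The topologies $\tau_{M_j}$ are compatible by Theorem \ref{admissible}. Since $\delta_n=(\theta_n+\delta_n)-\theta_n$, we have $\|x\|_\Delta\le\sum_{j=1}^4\|x\|_{M_j}$ for all $x\in G$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{dichotomy}:}
The topology $\mu$ is finer than every compatible topology. If $G$ is not tame, then $(G,\mu)$ is sequentially barrelled by Corollary \ref{four}.
\qed

\section{Proofs of Theorems \ref{admissible} and \ref{perturbation}}
\label{sec:proofs1}

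\noindent{\bf Proof of Theorem \ref{admissible}:}
The proof is a gliding hump argument. After reindexing, we may assume that the Kronecker sequence is $(\chi_n)_{n\in\N}$. Let $M$ be its range. By Lemma \ref{finite}, it suffices to derive a contradiction from the existence of a $\|\cdot\|_M$-continuous character $\varphi\notin G^\wedge$. Choose an integer $r\ge1$ such that
\begin{equation}\label{eq:r}
\|x\|_M\le 2/r\quad\mbox{implies}\quad\|\varphi(x)\|\le1/8,
\end{equation}
and put $\eta=1/(2r^2)$.

\begin{Claim}\label{hump}
For every $N\in\N$ there is $x\in G$ such that
\begin{itemize}
\item[(a)] $\|\chi_n(x)\|\le\eta$ for all $n<N$;
\item[(b)] $\|x\|_M\le1/r$;
\item[(c)] $\|\varphi(x)\|\ge1/(8r)$.
\end{itemize}
\end{Claim}

\begin{proof}
Increasing $N$, we may assume that it has the property from Definition \ref{def:Kronecker} for $\eta$. The set $\{y\in G:\|\chi_n(y)\|\le\eta\mbox{ for }n<N\}$ is a neighbourhood of $0$ in $G$. Since $\varphi$ is discontinuous, Fact \ref{standard}(i) gives a point $y$ in this set with $\|\varphi(y)\|>1/4$.

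Let $s_n\in[-1/2,1/2]$ represent $\chi_n(y)$. Then $s_n\to0$. Put $t_n=0$ for $n<N$ and $t_n=s_n/r+\Z$ for $n\ge N$. Choose $x\in G$ with $\|\chi_n(x)-t_n\|\le\eta$ for all $n$. Then (a) holds, and $\|x\|_M\le1/(2r)+\eta\le1/r$, which is (b).

For $n\ge N$ we have $\|\chi_n(rx-y)\|\le r\eta$, and for $n<N$ we have $\|\chi_n(rx-y)\|\le r\eta+\eta$. Hence $\|rx-y\|_M\le(r+1)\eta\le 1/r$. By \eqref{eq:r}, $\|\varphi(rx-y)\|\le1/8$. Therefore $r\|\varphi(x)\|\ge\|\varphi(rx)\|\ge1/8$, which is (c).
\end{proof}

Recall that $\chi_n(x)\to0$ for every $x\in G$. So Claim \ref{hump} lets us choose, one after another, points $x_1,\dots,x_{2r}$ satisfying (b) and (c) and integers $0=N_1<N_2<\dots<N_{2r+1}$ such that
\begin{equation}\label{eq:humps}
\|\chi_n(x_i)\|\le\eta\quad\mbox{unless}\quad N_i\le n<N_{i+1}.
\end{equation}
By (b), (c) and \eqref{eq:r}, after replacing some $x_i$ with $-x_i$ we may assume that $\varphi(x_i)$ is represented by a real number $a_i\in[1/(8r),1/8]$.

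For $j\le2r$, conditions (b) and \eqref{eq:humps} give $\|x_1+\dots+x_j\|_M\le1/r+2r\eta=2/r$. By \eqref{eq:r}, the real number $b_j=a_1+\dots+a_j$ lies within $1/8$ of an integer. If $b_{j-1}\le1/8$, then $0\le b_j\le1/4$, and so $b_j\le1/8$. By induction, $b_{2r}\le1/8$. But $b_{2r}\ge2r/(8r)=1/4$, a contradiction.
\qed

\medskip
The next lemma supplies the markers. We call a subset of $\T$ {\em $\eps$-dense\/} if every point of $\T$ lies within $\eps$ of one of its elements.

\begin{lemma}\label{fresh}
Let $(\xi_k)$ be a null sequence in $G^\wedge$ with $k!\,\xi_k\ne0$ for all $k$. Let $F\subseteq G^\wedge$ be finite and $\eps>0$. For all sufficiently large $k$, there is a finite set $P\subseteq G$ such that $\|x\|_F<\eps$ for all $x\in P$ and $\xi_k(P)$ is $\eps$-dense.
\end{lemma}

\begin{proof}
Let $bG$ be the closure of the natural image of $G$ in $\T^{G^\wedge}$, and let $\lambda$ be its normalized Haar measure. Each $\chi\in G^\wedge$ extends to a continuous character of $bG$, and the functions $e^{2\pi i\chi}$ are orthonormal in $L^2(\lambda)$. The set $V=\{z\in bG:\|z\|_F<\eps\}$ is open and non-empty, so $\lambda(V)>0$.

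Fix an integer $m\ne0$. The sequence $(m\xi_k)$ tends to $0$ and is eventually non-zero, so it takes each value only finitely often. By Bessel's inequality,
$$
\int_Ve^{2\pi im\xi_k}\,d\lambda\to0\quad\mbox{as }k\to\infty.
$$
By Weyl's criterion, the images under $\xi_k$ of the normalized restriction of $\lambda$ to $V$ converge weakly to the Haar measure of $\T$.

Cover $\T$ by finitely many non-empty open arcs of length less than $\eps$. For all large $k$ and each of these arcs $J$, the open set $V\cap\xi_k^{-1}(J)$ is non-empty. It therefore contains a point of $G$. These finitely many points form $P$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{perturbation}:}
Fix $(\xi_k)$ as in ($\alpha$), and put $\eps_n=2^{-n}$. We shall construct integers $0=n_0<n_1<\dots$, a subsequence $(\theta_n)$ of $(\xi_k)$ and finite sets $P_n\subseteq G$. Writing $J_l=\{n\in\N:n_l\le n<n_{l+1}\}$, we require the following whenever $n\in J_l$:
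\begin{itemize}
\item[(i$_n$)] $\theta_n(P_n)$ is $\eps_n$-dense;
\item[(ii$_n$)] $\|\theta_j(x)\|\le\eps_n$ for all $x\in P_n$ and all $j\ne n$;
\item[(iii$_n$)] $\|\delta_j(x)\|\le\eps_n$ for all $x\in P_n$ and all $j\notin J_{l+1}$.
\end{itemize}

\smallskip
{\sl Basis of recursion.} Put $n_0=0$ and $n_1=1$.

\smallskip
{\sl Recursive step.} Suppose that $n_0,\dots,n_{l+1}$ are known, together with $\theta_n$ and $P_n$ for $n<n_l$. We treat the elements $n\in J_l$ in increasing order. Apply Lemma \ref{fresh} with $\eps=\eps_n$ and
$$
F=\{\theta_j:j<n\}\cup\{\delta_j:j<n_{l+1}\}.
$$
Take $k$ for which its conclusion holds, larger than all indices used so far, and so large that $\|\xi_k(x)\|\le\eps_j$ for all $j<n$ and $x\in P_j$. The last demand can be met because $\xi_k\to0$ pointwise. Put $\theta_n=\xi_k$, and let $P_n$ be the set given by the lemma.

Once all of $J_l$ has been treated, use $\delta_j\to0$ to choose $n_{l+2}>n_{l+1}$ such that
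$$
\|\delta_j(x)\|\le\eps_n\quad\mbox{for all }j\ge n_{l+2},\ n\in J_l\mbox{ and }x\in P_n.
$$
This completes the step.

\smallskip
Condition (i$_n$) is immediate. Condition (ii$_n$) holds for $j<n$ by the choice of $F$, and for $j>n$ by the later choice of $\theta_j$. Condition (iii$_n$) holds for $j<n_{l+1}$ by the choice of $F$, and for $j\ge n_{l+2}$ by the choice of $n_{l+2}$.

Let $I_0$ be the union of the blocks $J_l$ with $l$ even, and $I_1$ the union of those with $l$ odd. Let $I$ be either of these sets, and let $(\chi_n)_{n\in I}$ be either $(\theta_n)_{n\in I}$ or $(\theta_n+\delta_n)_{n\in I}$. This is a null sequence. If $n\in J_l\subseteq I$, then $I$ misses $J_{l+1}$. So (i$_n$)--(iii$_n$) give, for every $n\in I$,
\begin{equation}\label{eq:witness}
\chi_n(P_n)\mbox{ is $2\eps_n$-dense,}\qquad
\|\chi_j(x)\|\le2\eps_n\ \mbox{ for }x\in P_n,\ j\in I\setminus\{n\}.
\end{equation}

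Given $\eta>0$, choose $N$ with $\sum_{n\ge N}2\eps_n\le\eta/2$. Let $(t_n)_{n\in I}$ be a null sequence in $\T$ that vanishes for $n<N$. The set $A=\{n\in I:\|t_n\|>\eta/2\}$ is finite, and its elements are at least $N$. For $n\in A$ choose $x_n\in P_n$ with $\|\chi_n(x_n)-t_n\|\le2\eps_n$, and put $x=\sum_{n\in A}x_n$. By \eqref{eq:witness}, $\|\chi_j(x)-t_j\|\le\eta/2$ for $j\in A$, and $\|\chi_j(x)\|\le\eta/2$ for $j\in I\setminus A$. In both cases $\|\chi_j(x)-t_j\|\le\eta$. Thus $(\chi_n)_{n\in I}$ is a Kronecker sequence.
\qed

\section{Proofs of Theorems \ref{countable}, \ref{metric} and \ref{discrete}}
\label{sec:proofs2}

We first deal with tame groups, adapting the known treatment of groups of finite exponent \cite{AD1,ABDM}.

\begin{proposition}\label{tame}
Every separable tame locally quasi-convex group $G$ has a Mackey topology. If $G$ is also metrizable, then it is a Mackey group.
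\end{proposition}

\begin{proof}
Let $L$ be a compact subgroup of $G^\wedge$. A $\|\cdot\|_L$-continuous character vanishes on $L^\perp$, so it lies in $L^{\perp\perp}=L$. Hence $L$ is admissible by Lemma \ref{finite}. Let $\mu$ be the supremum of the topologies $\tau_L$ over all such $L$. The sum of two compact subgroups is compact, so this family is directed. By Fact \ref{standard}(i), every $\mu$-continuous character is continuous for some $\tau_L$. Thus $\mu$ is compatible.

Let $\tau$ be any compatible topology, and let $M$ be $\tau$-equicontinuous. We show that $M$ is $\mu$-equicontinuous. By Fact \ref{standard}(ii),(iii), we may assume that $M$ is a compact metrizable subset of $G^\wedge$. Each $\chi\in M$ has a neighbourhood $U$ in $M$ such that $U-\chi$ is annihilated by some positive integer. Indeed, otherwise there would be $\chi_k\to\chi$ with $k!(\chi_k-\chi)\ne0$, contrary to ($\alpha$).

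By compactness, $M\subseteq F+M_0$, where $F\subseteq M$ is finite and $M_0\subseteq M-M$ is annihilated by some integer $m\ge1$. The set $M_0$ is $\tau$-equicontinuous, so $M_0^\perp=\{x:\|x\|_{M_0}<1/m\}$ is $\tau$-open. Therefore the compact group $L=M_0^{\perp\perp}$ is contained in $G^\wedge$. As $M\subseteq F+L$, the set $M$ is $\mu$-equicontinuous. It follows that $\tau\subseteq\mu$, so $\mu$ is the Mackey topology.

Now let $G$ be metrizable. By Fact \ref{standard}(i),(ii), $G^\wedge$ is a countable union of compact equicontinuous sets. By the Baire category theorem, one of them has non-empty interior in a given compact subgroup $L$ of $G^\wedge$. Finitely many translates of that set cover $L$, so $L$ is equicontinuous. Hence $\mu$ is coarser than the topology of $G$. The latter is compatible, so the two coincide.
\end{proof}

\noindent{\bf Proof of Theorem \ref{countable}:}
If $G$ has finite exponent, then Proposition \ref{tame} applies. If all characters of $G$ are continuous, then the discrete topology is the Mackey topology.

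Conversely, suppose that $G$ has infinite exponent and has a Mackey topology $\mu$. The compact group $G^*$ is metrizable, and $G^\wedge$ is dense in it because $G^\wedge$ separates the points of $G$. For every $k$, the closed subgroup $\{\chi\in G^*:k!\,\chi=0\}$ is nowhere dense. Indeed, otherwise it would be open, hence of finite index, and then $G^*$ and $G$ would have finite exponent. So we can choose $\xi_k\in G^\wedge$ outside this subgroup with $\xi_k\to0$. By ($\alpha$), $G$ is not tame.

By Theorem \ref{dichotomy}, $(G,\mu)$ is sequentially barrelled. Lemma \ref{qc}, applied to $(G,\mu)$ and $C=G^\wedge$, shows that $\{0\}$ is $\mu$-open. Thus $\mu$ is discrete. Since $\mu$ is compatible, $G^\wedge=G^*$.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{metric}:}
The ``if'' part follows from Theorem \ref{CMT} and Proposition \ref{tame}. A Mackey group that is not tame is sequentially barrelled by Theorem \ref{dichotomy}. If it is separable and metrizable, then it is $g$-barrelled by Lemma \ref{seq:to:g}.
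\qed

\medskip
\noindent{\bf Proof of Theorem \ref{discrete}:}
Locally compact groups are $g$-barrelled, and so are finite products of $g$-barrelled groups. By Theorem \ref{CMT}, (i) implies each of (ii)--(iv).

For the converse implications we put the data on the first coordinate and the markers on the second, as in \cite[Lemma 7.4]{DS}. Let $K\subseteq G^\wedge$ be compact and non-empty, and let $\pi:Z\to K$ be a continuous surjection from a compact zero-dimensional space $Z$.

\begin{Claim}\label{marker}
Let $A$ be a locally compact group and $\theta:Z\to A^\wedge$ a continuous map such that the functions $z\mapsto\theta(z)(a)$, for $a\in A$, are uniformly dense in $C(Z,\T)$. If $G\times A$ is a Mackey group, then $K$ is equicontinuous.
\end{Claim}

\begin{proof}
Consider the continuous map $z\mapsto(\pi(z),\theta(z))$ from $Z$ to $(G\times A)^\wedge$. It satisfies the hypothesis of Lemma \ref{zero:dim}, since the points of $\{0\}\times A$ already give a dense set of functions. Its range is therefore admissible, and by ($\beta$) it is equicontinuous on $G\times A$. Restricting to $G\times\{0\}$, we see that $K$ is equicontinuous.
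\end{proof}

Assume (ii). Let $Z$ be the \v Cech--Stone compactification of the set $K$ with the discrete topology, and let $\pi$ extend the identity map. Let $A$ be the group $C(Z,\T)$ with the discrete topology, and put $\theta(z)(a)=a(z)$. Claim \ref{marker} shows that $K$ is equicontinuous. So (i) holds.

Finally, let $G$ be separable and assume (iii) or (iv). Accordingly, let $A=\Z$ or $A=\R$. By Fact \ref{standard}(iii), $K$ is a continuous image of the Cantor set. Both $\T$ and $\R$ contain a Cantor set on which every continuous $\T$-valued function is a uniform limit of continuous characters \cite[Theorem 5.2.2]{R}. Let $Z$ be such a set in the Pontryagin dual of $A$, and let $\theta$ be the inclusion. Again Claim \ref{marker} gives (i).
\qed

\section{Examples}
\label{sec:examples}

\begin{example}\label{ex:tame}
{\em The group $\T\times B$ is a separable metrizable Mackey group of infinite exponent that is not $g$-barrelled. The group $\R\times B$ is not a Mackey group.} Indeed, $B$ is not $g$-barrelled, because its coordinate characters form a null sequence that is not equicontinuous. The group $\T$ is compact and $g$-barrelled, hence tame, while $\R$ is not tame. Both assertions follow from Corollary \ref{products}.
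\end{example}

The next example shows that null sequences cannot be replaced by compact sets in Theorem \ref{dichotomy}. It also shows that separability is needed in Theorem \ref{discrete}(iii).

\begin{example}\label{ex:P}
{\em There is a group $P$, which is not $g$-barrelled, such that $G=\Z\times P$ is a Mackey group. This $G$ is neither tame nor $g$-barrelled.} Let $P$ be a vector space over $\Z/2\Z$ with basis $\{e_\alpha:\alpha<\omega_1\}$. Take the subgroups $U_\alpha=\langle e_\beta:\beta\ge\alpha\rangle$ as a base at $0$. Then $P^\wedge$ consists of the characters vanishing on all but countably many $e_\alpha$. The coordinate characters together with $0$ form a compact set that is not equicontinuous. So $P$ and $G$ are not $g$-barrelled, and $G$ is not tame because $\Z$ is not.

Let $\tau$ be a compatible topology on $G$, and let $M\subseteq G^\wedge$ be compact and $\tau$-equicontinuous. Let $N$ be the set of members of $M-M$ that vanish on $\Z$. This set is $\tau$-equicontinuous and annihilated by $2$, so $N^\perp$ is $\tau$-open. Hence all characters of the Boolean group $G/N^\perp$ belong to $G^\wedge$.

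Suppose that uncountably many $e_\alpha$ lie outside $N^\perp$. Then uncountably many of them have the same non-zero image in $G/N^\perp$, or uncountably many have linearly independent images. In either case some character of $G/N^\perp$ is non-zero at uncountably many $e_\alpha$, which is impossible. So $U_\alpha\subseteq N^\perp$ for some $\alpha$.

It follows that two members of $M$ that agree on the countable group $\Z\times\langle e_\beta:\beta<\alpha\rangle$ are equal. Thus $M$ is metrizable, hence separable, and so it vanishes on some $U_\gamma$. Therefore $M$ is equicontinuous on $G$. By Fact \ref{standard}(ii), $\tau$ is coarser than the topology of $G$, as required.
\end{example}

The groups built in \cite{DS} show that the existence of a Mackey topology cannot be tested on countable subgroups.

\begin{example}
{\em There is a precompact group $G$ without a Mackey topology such that every countable subgroup of $G$ has one.} By \cite[Corollary 5.4]{DS}, $\T^{\omega_1}$ has a $G_\delta$-dense free abelian subgroup $D$ all of whose compact subsets are countable. In \cite[Lemma 7.4]{DS}, its generators are obtained as elements of $(\T^\omega)^{\omega_1}$ that are constant outside a countable set. Each generator therefore spans an infinite cyclic metrizable subgroup. Let $C$ be one of these.

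Let $G$ be the free abelian group of rank $\omega_1$ with the topology induced by $D\subseteq G^*=\T^{\omega_1}$. Then $G^\wedge=D$ by \cite{CR}. By $G_\delta$-density, every character of a countable subgroup of $G$ extends to a member of $D$. So the discrete topology is the Mackey topology of that subgroup.

The infinite precompact metrizable group $C$ contains a null sequence of non-zero elements, so $G$ is not tame. If $G$ had a Mackey topology, then $C^\perp$ would be open in it by Theorem \ref{dichotomy} and Lemma \ref{qc}. Then $D$ would contain the uncountable compact group $C^{\perp\perp}$, a contradiction.
\end{example}

\section{Final remarks and open questions}
\label{sec:questions}

\begin{remark}
The proof of Theorem \ref{countable} gives more than its statement. Let $G$ be any countable locally quasi-convex group of infinite exponent, and apply Corollary \ref{four} to the null sequence that Lemma \ref{qc} provides for $C=G^\wedge$. We find that {\em $G$ has four compatible topologies whose supremum is discrete}.
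\end{remark}

We have not solved the Mackey problem for all separable groups. By Proposition \ref{tame}, a positive answer to the following question would complete the solution.

\begin{question}
Let $\mu$ be the Mackey topology of a separable group $G$ that is not tame. Must $(G,\mu)$ be $g$-barrelled?
\end{question}

We also do not know whether the hypotheses of Theorem \ref{metric} and Corollary \ref{lcs} can be relaxed.

\begin{question}
Does Theorem \ref{metric} hold without separability? Is every locally convex space that is a Mackey group $g$-barrelled?
\end{question}

By Theorem \ref{metric} and Corollary \ref{products}, the square of a separable metrizable Mackey group is a Mackey group.

\begin{question}
Is the square of every Mackey group a Mackey group?
\end{question}

\end{document}
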